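# A short proof of the stability of the Kerr wave map for small angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stogin proved that the Ernst potential of a slowly rotating Kerr black hole is nonlinearly stable as an axisymmetric wave map into the hyperbolic plane. We give a short, self-contained proof with the same norms and decay rates. One substitution turns the equations, which are singular on the axis, into a semilinear system with smooth coefficients. One explicit multiplier then gives the Morawetz estimate for both unknowns.

## 1. Introduction

### 1.1 The problem and previous work

Let $g$ be the Kerr metric with mass $1$ and rotation parameter $a$. Put
$$\Delta=r^2-2r+a^2,\quad q^2=r^2+a^2\cos^2\theta,\quad \varrho^2=r^2+a^2,\quad \mu=\Delta/\varrho^2,\quad v=\Delta/\varrho^4,$$
and let $r_+$ be the larger root of $\Delta$. The wave map system
$$X\Box_gX=\partial^\alpha X\partial_\alpha X-\partial^\alpha Y\partial_\alpha Y,\qquad X\Box_gY=2\,\partial^\alpha X\partial_\alpha Y\tag{1}$$
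has the stationary solution $(X,Y)=(A,B)$, where
$$A=\hat A\sin^2\theta,\quad \hat A=\varrho^2+\frac{2a^2r\sin^2\theta}{q^2},\quad B=-2a(3\cos\theta-\cos^3\theta)-\frac{2a^3\sin^4\theta\cos\theta}{q^2}.$$

Ionescu and Klainerman [IK] conjectured that this solution is stable under axisymmetric perturbations, and proved linear decay estimates for small $|a|$. Stogin [S1] proved nonlinear stability for small $|a|$. This is the main result of his thesis [S2, Theorem 7.7.1], and I know of no other proof. The general theorems on nonlinear waves on Kerr [L, DHRT, Hi] do not apply directly, because the linearized equations form a coupled system that is singular on the axis.

### 1.2 The theorem

We use the setting of [S2]. Write
$$X=A(1+\phi),\qquad Y=B+A^2\psi.$$
The time function is $t=t_{BL}-\int_r^\infty\tau/\Delta$. Here $\tau(r)$ is smooth and supported in $r\le5/2$, it satisfies $\tau(r_+)=r_+^2+a^2$, and the slices are spacelike:
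$$\sigma:=(\varrho^4-\tau^2)/\Delta-a^2\sin^2\theta>0.$$
Let $\zeta(r)\ge0$ be a cutoff supported in $r\le 5/2$ and equal to $1$ near $r_+$. Put
$$L=\partial_t+\mu\partial_r,\quad \underline L=\partial_t-\mu\partial_r,\quad \hat\Gamma=\zeta\partial_r,$$
$$\mathcal Df=(rLf,\ f_r,\ f_\theta,\ f),\qquad \mathcal Ef=(rf_t,\ rf_r,\ f_\theta,\ f).$$
The weighted energy is
$$E_p[\phi,\psi]=\int_{r_+}^\infty\!\!\int_0^\pi r^p\big(|\mathcal D\phi|^2+r^4\sin^4\theta\,|\mathcal D\psi|^2\big)\sin\theta\,d\theta\,dr.$$
The energy $E$ is given by the same formula with $p=0$ and $\mathcal E$ in place of $\mathcal D$.

Let $Q=\partial_\theta^2+\cot\theta\,\partial_\theta+a^2\sin^2\theta\,\partial_t^2$ and $\tilde Q=Q+4\cot\theta\,\partial_\theta$. Write $\phi^{s,k}$ for any $\hat\Gamma^kQ^l\partial_t^{s-2l}\phi$, and $\psi^{s,k}$ for any $\hat\Gamma^k\tilde Q^l\partial_t^{s-2l}\psi$. Set
$$E_p^{s,k}=\sum_{s'\le s,\ k'\le k}E_p[\phi^{s',k'},\psi^{s',k'}],\qquad E_p^n=\sum_{i\le n}E_p[\partial_t^i\phi,\partial_t^i\psi]+\sum_{s+2k=n-1}E_p^{s,k},$$
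and define $E^n$ in the same way.

Finally, let $\mathfrak d^l$ be any product of $\lfloor l/2\rfloor$ factors $\partial_\theta^2$ or $\cot\theta\,\partial_\theta$, with one more $\partial_\theta$ on the left if $l$ is odd. Put
$$\Theta^{s,k}(t,r)=\sup_\theta\sum_{l\le s}\big(|\mathcal D\mathfrak d^l\phi^{s-l,k}|+r^2|\mathcal D\mathfrak d^l\psi^{s-l,k}|\big).$$

**Theorem.** *There is an absolute constant $a_0>0$ with the following property. Let $|a|\le a_0$ and $N\ge21$, and let $\delta_\pm>0$ satisfy $\delta_++\delta_-<1$. Take smooth axisymmetric data for $(\phi,\psi)$, with $\phi>-1$, for which*
$$I_0=E^N(0)+E^N_{2-\delta_+}(0)$$
*is sufficiently small. Then (1) has a unique smooth solution on $\{t\ge0,\ r\ge r_+\}$. With $T=1+t$, it satisfies the following estimates.*

**(I)** *We have $E^N(t)+E^N_{2-\delta_+}(t)\lesssim I_0$, and*
$$\begin{aligned}
E_p^{N-1}(t)&\lesssim T^{p-2+\delta_+}I_0 &&(1-\delta_+\le p\le2-\delta_+),\\
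E_p^{N-2}(t)&\lesssim T^{p-2+\delta_+}I_0 &&(\delta_-\le p\le2-\delta_+),\\
\textstyle\int_t^\infty E_p^{N-3}&\lesssim T^{p-1+\delta_+}I_0 &&(\delta_--1\le p\le1-\delta_+).
\end{aligned}$$

**(II)** *If $s+2k<N$ and $p\in\mathbb R$, then $(r^p\Theta^{s,k})^2\lesssim E_{2p}^{s+5,k+1}+E_{2p}^{s+7,k}$.*

**(III)** *If $s+2k\le N-11$, then, uniformly in $r$,*
$$\begin{aligned}
r^p\Theta^{s,k}(t,r)&\lesssim T^{p-1+\delta_+/2}I_0^{1/2} &&(\delta_-\le2p\le2-\delta_+),\\
\textstyle\int_t^\infty r^p\Theta^{s,k}(t',r)\,dt'&\lesssim T^{p+\delta_+/2}I_0^{1/2} &&(\delta_--1\le2p\le\delta_-).
\end{aligned}$$
*If also $2p<-\delta_+$, in particular if $2p=\delta_--1$, the last bound holds with $\sup_r$ inside the integral.*

The case $N=29$ contains Stogin's theorem. He has $27,25,23$ in (I) where we obtain $28,27,26$, and $15$ in (III) where we obtain $18$. His $E$ degenerates at $r_+$, but this makes no difference because $E_p$ does not. His additional assumption that the data decay sufficiently fast is not needed.

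### 1.3 What is new

The contribution is the proof. It replaces four parts of [S2].

1. **The axis.** Stogin places $\psi$ on an auxiliary $(7+1)$-dimensional spacetime and develops a calculus for products of singular angular operators. We show that the *full nonlinear* system for $(\phi,\ e^{2\mathrm i\varphi}A\psi)$ has smooth coefficients in $3+1$ dimensions, so the ordinary Leibniz rule suffices.
2. **The Morawetz estimate.** His multiplier is defined piecewise, must be tempered at the horizon, and needs separate corrections for the two unknowns. Ours is smooth and explicit, and positivity reduces to that of two quadratic polynomials.
3. **Higher derivatives.** We commute only with vector fields. Transversal derivatives at the horizon come from a transport equation.
4. **The bootstrap.** There is one argument with two assumptions. It needs no separate top-order stage and no induction on $k$.

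The other ingredients are known. The red-shift and $r^p$ multipliers are due to Dafermos and Rodnianski [DR1, DR2]. The conserved energy and the $r^p$ estimate on spacelike slices come from [IK]. The form of the Morawetz multiplier follows [AB, S2]. Hardy corrections to explicit multipliers appear in [AB, HMV], and the Poincaré inequality is used for the Regge–Wheeler equation in [Ho]. Reading $4/\sin^2\theta$ as an azimuthal mode is classical at the linear level. Closing the nonlinear argument by time-integrated decay is Stogin's idea.

All these estimates are proved below. We assume only Sobolev embedding, elliptic regularity on spheres, and the standard local theory of smooth semilinear wave systems [Hö, Chapter 6]. That theory gives uniqueness, finite speed of propagation, and persistence of a smooth solution as long as $(u,du)$ stays in a compact subset of the domain of the nonlinearity.

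## 2. Removing the axis

### 2.1 Notation

Let $\nabla$, $\Delta_S$ and $\Omega=(\Omega_1,\Omega_2,\Omega_3)$ be the gradient, Laplacian and rotation fields of the unit sphere. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and real inner product of $L^2(S^2)$. Define
$$\begin{aligned}
df\cdot dh&=\Delta f_rh_r+\tau(f_th_r+f_rh_t)-\sigma f_th_t+\nabla f\cdot\nabla h,\\
\square f&=(\Delta f_r)_r+2\tau f_{tr}+\tau'f_t-\sigma f_{tt}+\Delta_Sf .
\end{aligned}\tag{2}$$
On axisymmetric functions these equal $q^2g^{-1}(df,dh)$ and $q^2\Box_gf$. We use (2) for all functions, extending the product complex-bilinearly. For general functions we also put $Q=\Delta_S+a^2\sin^2\theta\,\partial_t^2$, and replace $f_\theta$ by $\Omega f$ in $\mathcal Df$ and $\mathcal Ef$. The field $R=\Delta\partial_r+\tau\partial_t$ equals $\Delta\partial_r$ in Boyer–Lindquist coordinates.

The symbol $O(r^b)$ denotes a smooth, $t$-independent function or matrix that is $\lesssim r^b$, together with all its derivatives along $r\partial_r$ and $\Omega$. In $O(ar^b)$ the bounds are absolute constants times $|a|r^b$. For example,
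$$f_t=O(1)\mathcal Df,\qquad \mathcal Df=O(1)\mathcal Ef,\qquad \mathcal Ef=O(r)\mathcal Df.$$

### 2.2 The smooth system

Put $\xi=A\psi$ and
$$\alpha=dA/A,\quad\beta=dB/A,\quad\omega=d\xi+\xi\alpha,\quad\gamma=\omega-\phi\beta.$$
We write $\alpha^2=\alpha\cdot\alpha$, and so on. Since $(A,B)$ solves (1), we have $\square A=A(\alpha^2-\beta^2)$ and $\square B=2A\,\alpha\cdot\beta$. Also $dX=A\,(d\phi+(1+\phi)\alpha)$ and $dY=A\,(\gamma+(1+\phi)\beta)$. Hence (1) becomes
$$\square\phi+2\beta\cdot\omega-2\beta^2\phi=\frac{(d\phi)^2-\gamma^2}{1+\phi},\qquad \square\xi-2\beta\cdot d\phi-(\alpha^2+\beta^2)\xi=\frac{2\,d\phi\cdot\gamma}{1+\phi}.\tag{3}$$
The formulas for $A$ and $B$ give
$$\alpha^2=\frac4{\sin^2\theta}+W,\qquad \beta\cdot df=b_1\sin\theta\,f_\theta+b_2\sin^2\theta\,Rf,$$
where $W=-8/r+O(ar^{-2})$, $b_1=O(ar^{-2})$ and $b_2=O(ar^{-5})$ are smooth functions of $r$ and $\cos\theta$.

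Now set
$$\chi=e^{2\mathrm i\varphi}\xi,\qquad u=(\phi,\chi).$$
Every singular term in (3) is a smooth expression in $u$, as follows.

*The potential.* We have $\square\chi=e^{2\mathrm i\varphi}(\square\xi-4\xi/\sin^2\theta)$.

*The linear coupling.* The function $z=e^{\mathrm i\varphi}\sin\theta$ and the raising operator $\Omega_+=e^{\mathrm i\varphi}(\partial_\theta+\mathrm i\cot\theta\,\partial_\varphi)$ are smooth on $S^2$. So the vector field
$$V=b_1z\,\Omega_++b_2z^2R$$
is smooth, and $V\phi=e^{2\mathrm i\varphi}\beta\cdot d\phi$. Let $V^*$ be its formal adjoint for the measure $\sin\theta\,dt\,dr\,d\theta\,d\varphi$. The function $V^*\chi$ is axisymmetric. Testing it against axisymmetric functions, and using $\operatorname{div}\beta=\alpha\cdot\beta$, gives
$$V^*\chi=-\operatorname{div}(\xi\beta)=-\beta\cdot\omega.$$

*The quadratic terms.* The Poisson bracket $\{f,h\}=(f_\theta h_\varphi-f_\varphi h_\theta)/\sin\theta$ is a smooth bilinear form on $S^2$. Put
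$$\mathcal Q(f,h)=df\cdot dh-\mathrm i\cos\theta\,\{f,h\}.$$
For real axisymmetric $f$, direct computation gives
$$\begin{aligned}
\mathcal Q(\phi,e^{2\mathrm i\varphi}f)&=e^{2\mathrm i\varphi}\,d\phi\cdot(df+2f\cot\theta\,d\theta),\\
\mathcal Q(e^{-2\mathrm i\varphi}f,e^{2\mathrm i\varphi}f)&=(df+2f\cot\theta\,d\theta)^2+4f^2.
\end{aligned}$$
For $f=\hat A\xi$, the one-form $df+2f\cot\theta\,d\theta$ equals $\hat A\omega$.

Therefore (3) is the system $Pu=\mathcal N$, where
$$Pu=\big(\square\phi-2\operatorname{Re}V^*\chi-2\beta^2\phi,\ \ \square\chi-2V\phi-(W+\beta^2)\chi\big)\tag{4}$$
and
$$\begin{aligned}
(1+\phi)\mathcal N_1&=(d\phi)^2-\hat A^{-2}\mathcal Q(\hat A\bar\chi,\hat A\chi)+4|\chi|^2-2\phi\operatorname{Re}V^*\chi-\beta^2\phi^2,\\
(1+\phi)\mathcal N_2&=2\hat A^{-1}\mathcal Q(\phi,\hat A\chi)-2\phi V\phi.
\end{aligned}$$

This is a smooth semilinear wave system for $u$ with values in $\mathbb R\times\mathbb C$. It is invariant under
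$$(\phi,\chi)(\varphi)\mapsto(\phi,e^{-2\mathrm ic}\chi)(\varphi+c),\qquad(\phi,\chi)(\varphi)\mapsto(\phi,\bar\chi)(-\varphi).$$
The smooth fixed points of these maps are the pairs $(\phi,\hat Az^2\psi)$ with $\phi,\psi$ real, smooth and axisymmetric. By uniqueness this form is preserved, so it suffices to solve $Pu=\mathcal N$.

### 2.3 Its structure

Where $\tau=0$ we have
$$df\cdot dh=-\frac{\varrho^2}{2\mu}(Lf\,\underline Lh+\underline Lf\,Lh)+a^2\sin^2\theta\,f_th_t+\nabla f\cdot\nabla h.$$
Hence $\mathcal N$ satisfies the null condition
$$\mathcal N=(1+\phi)^{-1}\sum O(1)\,\mathcal Du\;\mathcal Eu,\tag{5}$$
where the sum runs over products of real components.

From (4),
$$P=\square+S+O(ar^{-5})R+O(ar^{-2}),\qquad Su=(0,\,8\chi/r)+S_1u.\tag{6}$$
Here $S_1$ comes from $b_1z\Omega_+$ and its adjoint. It is a *symmetric* first-order operator on each sphere, with coefficients $O(ar^{-2})$.

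With $U=\varrho u$, we have for $r\ge5/2$
$$Pu=-\varrho\mu^{-1}\underline LLU+Qu+O(r^{-1})\mathcal Du.\tag{7}$$
Solve (6) for $u_{rr}$, and combine (7) with $\mu\partial_r=\partial_t-\underline L$. On $r\ge r_1$, for any $r_1>r_+$, this gives
$$\partial_r\mathcal Du=\sum_{Z\in\{1,\partial_t,\Omega_1,\Omega_2,\Omega_3\}}O(1)\,Z\mathcal Du+O(r^{-1})Pu,\tag{8}$$
and the same formula holds with $\mathcal E$ in place of $\mathcal D$.

Call a smooth pair $u=(\phi,\chi)$ *admissible* if $\chi$ is orthogonal on each sphere to the spherical harmonics of degrees $0$ and $1$. In that case
$$\|\nabla\chi\|^2\ge6\|\chi\|^2.\tag{9}$$
Our solution is admissible, and $\partial_t$, $\Omega$ and $\hat\Gamma$ preserve admissibility.

### 2.4 The norms

Put $E_p[u]=\int r^p\|\mathcal Du\|^2dr$ and $E[u]=\int\|\mathcal Eu\|^2dr$.

A *word* $D$ of type $(i,j,k)$ is a product of $i$ letters $\partial_t$, $j$ rotation fields and $k$ letters $\hat\Gamma$. Its *weight* is $|D|=i+j+2k$. We write $D'\le D$ if $D'$ is obtained from $D$ by deleting letters. Then
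$$E_p^{s,k}\approx\sum E_p[Du],\quad\text{summed over types }(i,j,k')\text{ with }i+2\lceil j/2\rceil\le s,\ k'\le k,\tag{10}$$
and likewise for $E$.

To see this, note that $\psi\mapsto z^2\psi$ is, up to a constant, an isometry from the functions of $\theta$ in $L^2(S^6)$ into $L^2(S^2)$. Moreover,
$$\Delta_S(z^2\psi)=z^2(\psi_{\theta\theta}+5\cot\theta\,\psi_\theta-6\psi).$$
So this map preserves all Sobolev norms up to constants, and it turns $\tilde Q$ into $Q+6$. Elliptic regularity on the sphere and induction on $l$ give
$$\sum_{i+2l\le s}\|Q^l\partial_t^if\|_{H^b}\approx\sum_{i+2l\le s}\|\partial_t^if\|_{H^{2l+b}},\qquad b=0,1.$$
Since $\chi=\hat Az^2\psi$ and $\hat A^{\pm1}=O(r^{\pm2})$, (10) follows, sphere by sphere.

Thus $E_p^n\approx\sum_{D\in\mathcal I_n}E_p[Du]$, where
$$\mathcal J_n=\{D:\ i+2\lceil j/2\rceil+2k\le n-1\},\qquad\mathcal I_n=\mathcal J_n\cup\{\partial_t^n\}.$$
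Both sets are closed under deleting letters. The set $\mathcal J_n$ contains $\mathcal I_{n-1}$ and all words of weight at most $n-2$. Each letter $Z$ satisfies $[Z,\mathcal D]=O(1)\mathcal D$ and $[Z,\mathcal E]=O(1)\mathcal E$. In such sums we may therefore interchange $D$ with $\mathcal D$ or $\mathcal E$.

## 3. Linear estimates

In Sections 3 and 4, $u$ is any admissible pair. Let $r_0=3+O(a^2)$ be the zero near $3$ of
$$v'=-2\varrho^{-6}(r^3-3r^2+a^2r+a^2).$$
Put $x=r-r_0$ and $G=\|rLu\|^2+\|\nabla u\|^2+\|u\|^2$, so that $\|\mathcal Du\|^2=G+\|u_r\|^2$.

**Proposition 1.** *If $|a|\le a_0$, there are a multiplier $\mathcal Mu=O(r^{-1})\mathcal Eu$ and quadratic forms $e,F,K$ such that*
$$-\langle Pu,\mathcal Mu\rangle=\partial_te+\partial_rF+K,\tag{11}$$
*with the following properties.*

* *$e\approx\|\mathcal Eu\|^2$ and $|F|\lesssim e$.*
* *$F\le0$ at $r=r_+$, and $F\ge r^2\|u_t\|^2-CG$ for $r\ge4$.*
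* *$K\gtrsim\|u_r\|^2+r^{-2}\|u\|^2+x^2r^{-3}(\|u_t\|^2+\|\nabla u\|^2)$.*

*Proof.* We add four identities of the form (11). For a vector field $\mathbf X$ and a function $w$, the multiplier $2\mathbf Xu+wu$ has the usual current
$$J=(2\mathbf Xu+wu)\operatorname{grad}u-(du)^2\,\mathbf X-\tfrac12u^2\operatorname{grad}w .$$
Here we sum over real components and take gradients with respect to (2). This current contributes $(e,F)=-\int_{S^2}(J^t,J^r)$.

*Step 1: the Morawetz multiplier.* Take
$$f=r(r-r_0),\qquad\mathbf X=f\varrho^{-4}R,\qquad w=f'v.$$
We compute the bulk term in Boyer–Lindquist coordinates. There $\square=\partial_r\Delta\partial_r-v^{-1}\partial_t^2+Q$, and the multiplier is $v(2fu_r+f'u)$. The term $v^{-1}\partial_t^2$ gives an exact divergence, and the contribution of $\square$ to $K$ is
$$\frac2{\varrho^2}\Big(\frac f{\varrho^2}\Big)'\|Ru\|^2-fv'\big(\|\nabla u\|^2+\|a\sin\theta\,u_t\|^2\big)-\tfrac12(\Delta w')'\|u\|^2.$$
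Since $S$ is symmetric,
$$-\langle Su,\,v(2fu_r+f'u)\rangle=f\langle(vS)'u,u\rangle-\partial_r\langle fvSu,u\rangle.$$
As a Hardy correction, we add $\partial_r(2w\|u\|^2)$ to $K$ and subtract it from the divergence. The two extra currents are smooth multiples of $R$, so they are regular at the horizon.

For $a=0$ we have $w=(2r-3)(r-2)r^{-3}$, and
$$r^4\big(2w'-\tfrac12(\Delta w')'\big)=5r^2-18r+18,\qquad r^4f\,(8v/r)'=-8x(3x+1).$$
Completing the square gives
$$r^4K=6\big\|Ru+\tfrac{2r-3}3u\big\|^2+2rx^2\|\nabla u\|^2+\big(\tfrac73x^2+4x+3\big)\|u\|^2-8x(3x+1)\|\chi\|^2.\tag{12}$$
Apply (9) to $3.9\,x^2\|\nabla\chi\|^2$. The last three terms of (12) are then at least
$$(2r-3.9)\,x^2\|\nabla u\|^2+\big(\tfrac73x^2+4x+3\big)\|\phi\|^2+\big(\tfrac{26}{15}x^2-4x+3\big)\|\chi\|^2.$$
Both quadratics have negative discriminant. So for $r\ge1.99$ the right side of (12) is $\gtrsim H$, where
$$H=\|Ru\|^2+r^2\|u\|^2+rx^2\|\nabla u\|^2.$$

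For small $a$ we have $r_+\ge1.99$. Drop the nonnegative $u_t$ term from $K$. Then (12) holds up to an error $\lesssim|a|H$, for three reasons.

* Relative to the weights in $H$, the scalar coefficients are smooth functions of $(a,1/r)$. This uses that $f$ and $v'$ both contain the factor $x$.
* The contribution of $S_1$ is $\lesssim|ax|\,(\|\nabla u\|+\|u\|)\|u\|$.
* The last two terms of (6) are multiplied by $O(r^{-2})Ru+O(r^{-1})u$.

Hence $K\gtrsim r^{-4}H$.

*Step 2: the time derivative.* Add the identity with $\mathbf X=0$ and $w=-\epsilon vx^2/r^2$. We have
$$v\,(du)^2=\varrho^{-4}|Ru|^2+v|\nabla u|^2-(1-va^2\sin^2\theta)|u_t|^2.$$
So this adds to $K$ a term comparable to $\epsilon x^2r^{-2}\|u_t\|^2$, and errors $\lesssim\epsilon r^{-4}H$. Fix $\epsilon$ small.

At $r_+$, both choices of $w$ vanish and $R=\tau\partial_t$. So far, therefore, $|F|\lesssim\|u_t\|^2$ at $r_+$, and $e$ has no term quadratic in $u_r$ there.

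*Step 3: the red-shift.* The multiplier $-2\zeta u_r$ gives
$$e=2\zeta\big(\tau\|u_r\|^2-\langle\sigma u_t,u_r\rangle\big),\qquad F=\zeta\big(\Delta\|u_r\|^2+\langle\sigma u_t,u_t\rangle-\|\nabla u\|^2\big).$$
Its bulk term is supported in $r\le5/2$ and is at least
$$\tfrac12\zeta\Delta'\|u_r\|^2-C\big(\|u_t\|^2+\|Ru\|^2+\|\nabla u\|^2+\|u\|^2\big).$$
Adding a small multiple of this identity gives the stated bound on $K$. Near $r_+$, the density $e$ is now a positive multiple of $\|u_r\|^2$ plus terms at most linear in $u_r$. At $r_+$ we have $F\le C\|u_t\|^2$. Everywhere, $|e|+|F|\lesssim\|\mathcal Eu\|^2$.

*Step 4: the energy.* The operator $P$ comes from the stationary Lagrangian
$$(du)^2+4\operatorname{Re}(\bar\chi V\phi)+2\beta^2\phi^2+(W+\beta^2)|\chi|^2.$$
So the multiplier $2u_t$ gives an identity with $K=0$. Add $\frac12\partial_r((r-r_+)\|u\|^2)$ to its density and subtract $\frac12\partial_t((r-r_+)\|u\|^2)$ from its flux. The result is
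$$\begin{aligned}
e&=\langle\sigma u_t,u_t\rangle+\Big[\Delta\|u_r\|^2+(r-r_+)\langle u,u_r\rangle+\tfrac12\|u\|^2\Big]+\Big[\|\nabla u\|^2-\tfrac8r\|\chi\|^2\Big]+\mathrm{err},\\
F&=-2\langle u_t,Ru\rangle-(r-r_+)\langle u,u_t\rangle-4\Delta\langle\chi,b_2z^2\phi_t\rangle,
\end{aligned}$$
where $|\mathrm{err}|\lesssim|a|\,(\Delta\|u_r\|^2+\|\nabla u\|^2+\|u\|^2)$.

Using $\Delta\ge(r-r_+)^2$, $8/r<5$ and (9), we get
$$e\approx r^2\|u_t\|^2+\Delta\|u_r\|^2+\|\nabla u\|^2+\|u\|^2.$$
At $r_+$ we have $F=-2\tau\|u_t\|^2$. For $r\ge4$ we have $Ru=\varrho^2(Lu-u_t)$, so $F\ge r^2\|u_t\|^2-CG$. There also $\|\mathcal Eu\|^2\lesssim r^2\|u_t\|^2+G$. Adding a large multiple of this identity completes the proof. ∎

The smallness of $a$ is not used again. From now on $\delta_-\le p\le2-\delta_+$ unless stated otherwise.

To avoid any assumption at infinity, we take all norms over the truncated slices
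$$\Sigma_t=\{r_+\le r\le\rho-ct\},\qquad0\le t\le\rho/2c.$$
The constant $c\ge2$ is fixed in the next proof, and no constant depends on the large number $\rho$. We write $\iint$ for $\int_{t_1}^{t_2}\!\int_{\Sigma_t}dr\,dt$.

**Proposition 2.** *For $t_1\le t_2$,*
$$E[u](t_2)\lesssim E[u](t_1)+\iint r^{-1}\|Pu\|\,\|\mathcal Eu\|,\tag{13}$$
$$E_p[u](t_2)+\iint r^{p-1}\Big(\|u\|^2+\frac{x^2}{r^2}\|\mathcal Du\|^2\Big)\lesssim E_p[u](t_1)+\iint r^{p-1}\|Pu\|\,\|\mathcal Du\|,\tag{14}$$
$$E_p[u](t_2)+\iint r^{p-1}\|\mathcal Du\|^2\lesssim E_p[u](t_1)+\iint r^{p-1}\|Pu\|^2+\iint_{r\le4}\mathcal R^2.\tag{15}$$
*In (15) one may take either $\mathcal R=\|u_t\|$ or $\mathcal R=\|u_{tt}\|_{H^{-1}(S^2)}$.*

*Proof. The $r^p$ identity.* Let $h(r)\ge0$ vanish for $r\le4$ and equal $r^p$ for $r\ge5$. Put
$$\nu=p(2-p)/2,\qquad\mathcal W=\|\nabla U\|^2+\|a\sin\theta\,U_t\|^2+\nu\|U\|^2.$$
Then
$$-2\langle QU,LU\rangle=L\mathcal W-2\nu\langle U,LU\rangle-2\partial_t\langle a^2\sin^2\theta\,U_t,LU\rangle.$$
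By (7), the multiplier $2h\varrho^{-1}LU$ gives an identity of the form (11) with
$$\begin{aligned}
\tilde e&=h\mu^{-1}\|LU\|^2+h\varrho^{-2}\big(\mathcal W-2\langle a^2\sin^2\theta\,U_t,LU\rangle\big),\\
\tilde F&=hv\mathcal W-h\|LU\|^2,\\
\tilde K&=h'\|LU\|^2-(hv)'\mathcal W-2\nu h\varrho^{-2}\langle U,LU\rangle+h\langle O(r^{-2})\mathcal Du,LU\rangle.
\end{aligned}$$
We have $\tilde e\gtrsim hG$ and $\tilde e+|\tilde F|\lesssim h\|\mathcal Du\|^2$. Since $\nu^2<p(2-p)\nu$, the leading part of $\tilde K$ at infinity is $\gtrsim r^{p-1}G$. The rest is $\lesssim r^{p-2}(G+\|u_r\|^2)$ in absolute value. Now $K$ controls $\|u_r\|^2$, and it controls $G$ on bounded subsets of $\{r\ge4\}$. Hence
$$\tilde K\ge c_0r^{p-1}G-C_0r^{p-2}K\qquad(r\ge4).$$

*Combining the identities.* Multiply (11) by the weight $\eta=\min\{1,(r_2/r)^{2-p}\}$, where $r_2\ge5$. Add $\epsilon=1/(2C_0)$ times the $r^p$ identity. The new bulk term is $K_p=\eta K-\eta'F+\epsilon\tilde K$. Since $r^{p-2}\le\eta\le1$,
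$$K_p\ge\tfrac12\eta K+\mathbf 1_{r\ge4}\,\epsilon c_0r^{p-1}G+\mathbf 1_{r>r_2}\big((2-p)r^{p-1}\|u_t\|^2-2Cr^{-1}G\big).$$
Because $p>0$, the last term is absorbed when $r_2$ is large. Then
$$K_p\gtrsim r^{p-1}\big(\|u\|^2+x^2r^{-2}\|\mathcal Du\|^2\big).$$
The new density satisfies $e_p\approx r^p\|\mathcal Du\|^2$. The new flux satisfies $|F_p|\lesssim e_p$, and $F_p\le0$ at $r_+$. The new multiplier is $\lesssim r^{p-1}|\mathcal Du|$.

Fix $c$ so that $|F|\le ce$ and $|F_p|\le ce_p$. Then both lateral boundary terms have the good sign. Integrating (11) gives (13), and integrating the combined identity gives (14).

*Removing the degeneracy.* Let $\kappa(r)$ be a bump function supported in $(5/2,4)$ with $\kappa(r_0)=1$. Add a small multiple of the identity for the multiplier $\kappa^2u$. Its density is $\kappa^2\langle\sigma u_t,u\rangle$. Its bulk term is
$$\kappa^2\big(\Delta\|u_r\|^2+\|\nabla u\|^2-\langle\sigma u_t,u_t\rangle\big),$$
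up to errors $\lesssim\|u\|^2+\kappa^2\|u\|\|\mathcal Du\|$ on the support of $\kappa$. This gives (15) with $\mathcal R=\|u_t\|$.

For the other choice of $\mathcal R$, write
$$-\langle\sigma u_t,u_t\rangle=\langle\sigma u_t,u_t\rangle+2\langle\sigma u_{tt},u\rangle-2\partial_t\langle\sigma u_t,u\rangle.$$
Move the last term into the density, and use $|\langle\sigma u_{tt},u\rangle|\lesssim\|u_{tt}\|_{H^{-1}}\|u\|_{H^1}$. ∎

## 4. Higher derivatives

On an interval $[t_1,t_2]$ define
$$\begin{aligned}
\mathcal X&=\sup_tE_p^n+\sum_{D\in\mathcal J_n}\iint r^{p-1}\|D\mathcal Du\|^2+\iint_{r\ge4}r^{p-1}\|\partial_t^n\mathcal Du\|^2,\\
\mathcal Y&=\sum_{D\in\mathcal I_n}\Big(\iint_{r\ge4}r^{p-1}\|DPu\|^2+\|DPu\|_{L^1_tL^2(r\le4)}^2+\|DPu\|_{L^\infty_tL^2(r\le4)}^2\Big).
\end{aligned}$$
Note that $\mathcal Y$ also controls $DPu$ in $L^2_tL^2(r\le4)$.

**Proposition 3.** $\mathcal X\lesssim E_p^n(t_1)+\mathcal Y$.

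*Proof.* We bound the terms belonging to each word $D$ of type $(i,j,k)$, by induction on $(k,j)$ in lexicographic order. Call a term *known* if it has the form $O(1)D'\mathcal Du$ for an earlier word $D'\in\mathcal J_n$.

*Case $j=k=0$.* The field $\partial_t$ commutes with $P$. Apply (14) and Cauchy–Schwarz to $\partial_t^iu$ for $i\le n$. This bounds the energies, the bulk terms in $r\ge4$, and $\iint_{r\le4}\|\partial_t^iu\|^2$. For $i<n$, now apply (15) to $\partial_t^iu$ with the first choice of $\mathcal R$.

*Case $k=0$, $j\ge1$.* The rotations commute with $P$ except for the term $a^2\sin^2\theta\,\partial_t^2$ and terms $O(1)\mathcal D$. So $[P,D]u$ consists of known terms and terms
$$O(1)\,\partial_t^{i+2}\Omega^{j'}u,\qquad j'\le j-1.$$
These are also known, because one factor $\Omega$, if there is any, can be counted as part of $\mathcal D$. The same terms bound $\|\partial_t^2Du\|_{H^{-1}}$. Apply (15) to $Du$ with the second choice of $\mathcal R$.

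*Case $k\ge1$.* Everything is supported in $r\le5/2$. The words of types $(i+2,j,k-1)$ and $(i,j+2,k-1)$ lie in $\mathcal J_n$. Counting one $\hat\Gamma$ as part of $\mathcal D$, we see that $D$ applied to any of
$$u,\quad u_t,\quad u_{tt},\quad\Omega u,\quad\Delta_Su$$
is a sum of known terms. It remains to bound $y=Du_r$.

By (2) and (6),
$$\big(\Delta\partial_r+2\tau\partial_t+\Delta'+O(1)\Delta\big)u_r=Pu+\sigma u_{tt}-\Delta_Su+O(1)(u_t,\Omega u,u).$$
Where $\zeta=1$, applying $D$ gives the transport equation
$$\big(\Delta\partial_r+2\tau\partial_t+(k+1)\Delta'+O(1)\Delta\big)y=DPu+\text{known terms}.$$
Fix $r_1>r_+$ so close to $r_+$ that $\zeta=1$, $\tau>0$ and $|O(1)\Delta|\le\Delta'$ on $[r_+,r_1]$. Pairing with $y$ gives there
$$\partial_t\big(\tau\|y\|^2\big)+\tfrac12\partial_r\big(\Delta\|y\|^2\big)+\tfrac12\Delta'\|y\|^2\le\|y\|\,\|DPu+\text{known terms}\|.$$
The boundary term vanishes at $r_+$ and has the good sign at $r_1$. So $y$ is bounded as required in $L^\infty_tL^2\cap L^2_tL^2$ on $r\le r_1$.

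On $r\ge r_1$, write $y=D'(\zeta u_{rr})$, where $D'$ has one $\hat\Gamma$ fewer than $D$. By (8), $y$ is a sum of known terms and terms $O(1)D''Pu$ with $D''\le D'$. ∎

## 5. Proof of the theorem

Now let $u$ solve $Pu=\mathcal N$. Put
$$m=\lfloor N/2\rfloor+2,\qquad|f|_m=\sum_{|D|\le m}|Df|.$$
Then $2m\ge N+3$. Since $N\ge21$, also $m+6\le N-3$.

### 5.1 Estimates at a fixed time

Let $|D|\le2m$. When the Leibniz rule is applied to (5), at most one factor receives weight greater than $m$. So wherever $|\mathcal Eu|_m\le\frac12$,
$$|D\mathcal N|\lesssim\sum_{D'\le D}\big(|\mathcal Eu|_m|D'\mathcal Du|+|\mathcal Du|_m|D'\mathcal Eu|\big)\lesssim r\,|\mathcal Du|_m\sum_{D'\le D}|D'\mathcal Du|.\tag{16}$$

**Lemma 4.** *Suppose $E^N(t)\le\varepsilon^2$ with $\varepsilon$ small. Then on $\Sigma_t$, for every real $p$ and every word with $|D|\le2m$,*
$$r^p\|D\mathcal Du\|^2\lesssim\sum_{D'\le D}\ \sum_Z\int r^p\|D'Z\mathcal Du\|^2dr,\tag{17}$$
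*where $Z$ is a letter or $1$. Moreover,*
$$|\mathcal Eu|_m\lesssim\varepsilon,\qquad r^p|\mathcal Du|_m^2\lesssim E_p^{m+6}.\tag{18}$$

*Proof.* We apply the one-dimensional Sobolev inequality on radial intervals of length $r_1-r_+$. For this we must bound $\partial_rD\mathcal Du$. Since $\partial_r\hat\Gamma=(\hat\Gamma+\zeta')\partial_r$, it suffices to bound $D'\partial_r\mathcal Du$ for $D'\le D$.

On $[r_+,r_1]$ we have $\partial_r=\hat\Gamma$, so (17) holds there unconditionally. Beyond $r_1$ we use (8) and (16). This gives (17) on every interval $[r_+,r']$ on which $|\mathcal Eu|_m\le\frac12$, with a constant independent of $r'$. The same argument applies with $\mathcal E$ in place of $\mathcal D$.

The embedding $H^2(S^2)\subset L^\infty$ now gives (18) on these intervals, because all words of weight at most $m+4$ lie in $\mathcal J_{m+6}$. For small $\varepsilon$, (18) improves the bound $\frac12$. By continuity in $r'$, the estimates hold on all of $\Sigma_t$. ∎

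We shall also use a consequence of Cauchy–Schwarz on dyadic intervals. If $b>1$, then
$$\int_t^\infty f^2\lesssim T^{-b}I_0\ \text{ for all }t\quad\Longrightarrow\quad\int_t^\infty|f|\lesssim T^{(1-b)/2}I_0^{1/2}.\tag{19}$$

### 5.2 Global existence and (I)

Let $\lambda(t)=\sup_{\Sigma_t}r^{-1/2}|\mathcal Du|_m$. Assume that the solution exists on $[0,t_*]$ and satisfies
$$\sup_{[0,t_*]}E^N\le\varepsilon^2,\qquad\int_0^{t_*}\lambda\,dt\le\varepsilon.\tag{20}$$

*The hierarchy.* Let $N-2\le n\le N$ and $D\in\mathcal I_n$. By (16),
$$\|D\mathcal N\|_{L^2(r\le4)}\lesssim\lambda\,(E_p^n)^{1/2}.$$
By (18) and (20), $\lambda$ has size $\lesssim\varepsilon$ in both $L^1_t$ and $L^\infty_t$. By (16) and (18),
$$\int_{r\ge4}r^{p-1}\|D\mathcal N\|^2dr\lesssim\varepsilon^2\sum_{D'\le D}\int_{r\ge4}r^{p-1}\|D'\mathcal Du\|^2dr+E^N\,E_{p-1}^{m+6}.$$
Since $\mathcal I_{m+6}\subset\mathcal J_n$, these bounds give $\mathcal Y\lesssim\varepsilon^2\mathcal X$. Fix $\varepsilon$ small. Proposition 3 then gives
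$$\mathcal X+\mathcal Y\lesssim E_p^n(t_1),\qquad\text{and so}\qquad E_p^n(t_2)+\int_{t_1}^{t_2}E_{p-1}^{n-1}\,dt\lesssim E_p^n(t_1).\tag{21}$$

*Decay.* First, (21) gives $E^N_{2-\delta_+}\lesssim I_0$. Next, if $n\in\{N-1,N\}$ and $p-1\ge\delta_-$, two applications of (21) give
$$E_{p-1}^{n-1}(t)\lesssim\frac1t\int_{t/2}^tE_{p-1}^{n-1}\lesssim\frac1t\,E_p^n(t/2).\tag{22}$$
Taking $n=N$ and $p=2-\delta_+$ yields $E_{1-\delta_+}^{N-1}\lesssim T^{-1}I_0$. Hölder's inequality in $r$ then gives the bound for $E_p^{N-1}$ in (I). The bound for $E_p^{N-2}$ follows from (22) with $n=N-1$. The integrated bound for $E_p^{N-3}$, up to time $t_*$, follows from (21) with $n=N-2$.

*Improving the second assumption.* By (18), $\lambda^2\lesssim E_{\delta_--1}^{N-3}$. Hence $\int_t^{t_*}\lambda^2\lesssim T^{\delta_-+\delta_+-2}I_0$. Since $\delta_-+\delta_+<1$, (19) gives
$$\int_0^{t_*}\lambda\,dt\lesssim I_0^{1/2}.$$

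*Improving the first assumption.* If $D\in\mathcal I_N$ contains $\hat\Gamma$, then $E[Du]\lesssim E_1^N\lesssim I_0$. For the other words, apply (13) to $Du$, using $PDu=D\mathcal N+[P,D]u$.

The commutator vanishes unless $D$ contains a rotation. In that case $D\in\mathcal J_N$, and the commutator is a sum of known terms in the sense of Section 4. Since $r^{-1}|\mathcal EDu|\lesssim|\mathcal DDu|$, its contribution is $\lesssim I_0$ by (21) with $p=1$.

By (16), the contribution of $D\mathcal N$ is
$$\lesssim\int_0^{t_*}\lambda\,(E_1^N)^{1/2}(E^N)^{1/2}dt\lesssim\varepsilon I_0^{1/2}\sup_{[0,t_*]}(E^N)^{1/2}.$$
It follows that $E^N\lesssim I_0$.

For small $I_0$, both bounds in (20) have been strictly improved. By (18), $u$ and $du$ stay bounded and $|\phi|\le\frac12$. The lateral boundaries are null or spacelike outflow boundaries, so the local theory applies. By continuity, the solution and the estimates extend up to $t=\rho/2c$. Letting $\rho\to\infty$ proves global existence and (I). The estimates (17) and (21) now hold on the full slices.

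### 5.3 Proof of (II)

A smooth axisymmetric function is even in $\theta$ about each pole. For such a function, $f'(\theta)/\theta=\int_0^1f''(y\theta)\,dy$. So $\cot\theta\,\partial_\theta$ maps even $C^{l+2}$ functions boundedly to even $C^l$ functions. Hence, on both $S^2$ and $S^6$,
$$|\mathfrak d^lf|\lesssim\|f\|_{C^l}\lesssim\|f\|_{H^{l+4}}.$$
By the equivalences in §2.4,
$$\Theta^{s,k}\lesssim\sum\|D\mathcal Du\|,\quad\text{summed over types }(i,j,k')\text{ with }i+j\le s+4,\ k'\le k.\tag{23}$$
These words have weight at most $N+3\le2m$. Now (17) and (10) give (II).

### 5.4 Proof of (III)

Let $s+2k\le N-11$. By (II),
$$\sup_r\,(r^p\Theta^{s,k})^2\lesssim E_{2p}^{N-3}.$$
Together with (I), this gives the first bound in (III). Together with (I) and (19), it gives the second bound for $2p<-\delta_+$, with $\sup_r$ inside the integral.

For the rest of the range it suffices to prove, uniformly in $r$, that
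$$r^{\delta_-}\int_t^\infty\Theta^{s,k}(t',r)^2\,dt'\lesssim T^{\delta_-+\delta_+-2}I_0.\tag{24}$$
Indeed, (19) then bounds $\int_t^\infty r^{\delta_-/2}\Theta^{s,k}$ by a constant times $T^{(\delta_-+\delta_+-1)/2}I_0^{1/2}$. This implies the claim for all $\delta_--1\le2p\le\delta_-$.

For $r\le4$, (24) follows from (I) and (II) with $2p=\delta_--1$.

Let $r\ge4$. Then $\mathcal Du$ is an $O(1)$ combination of $u$, $u_t$, $\Omega u$ and $LU$. By (23), it suffices to treat
$$f\in\{Du,\ Du_t,\ D\Omega u,\ DLU\},$$
where $D$ is a word in $\partial_t$ and $\Omega$ with $|D|\le N-7$. Put $\Lambda=L$ in the first three cases and $\Lambda=\underline L$ in the last.

In the first three cases, $r\Lambda f$ is a component of $\mathcal Df$. In the last case it is given by (7). In every case, $f$ and $r\Lambda f$ are sums of terms $O(1)D'\mathcal Du$ and $O(1)D'Pu$ with $D'\in\mathcal J_{N-2}$, and $f$ involves only terms of the first kind.

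Integrate $\Lambda\big((2-r'/r)\|f\|^2\big)$ over $t\le t'\le t_2$, $r\le r'\le2r$. This gives
$$\int_t^{t_2}\|f(t',r)\|^2dt'\lesssim\sup_{t'\ge t}\int_r^{2r}\|f\|^2dr'+\frac1r\int_t^\infty\!\!\int_r^{2r}\big(\|f\|^2+\|r'\Lambda f\|^2\big)dr'dt'.$$
After multiplication by $r^{\delta_-}$, the right side is $\lesssim\mathcal X+\mathcal Y$ with $p=\delta_-$ and $n=N-2$. By (21) and (I), this is
$$\lesssim E_{\delta_-}^{N-2}(t)\lesssim T^{\delta_-+\delta_+-2}I_0.$$
This proves (24) and completes the proof of the theorem. ∎
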